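\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aa}{\mathcal{A}_{\alpha}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title[An exact formula for radial harmonic functions]{An exact formula for radial harmonic functions on balls for $x$-dependent rectilinear stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kulczycki--Ryznar estimates for harmonic functions of $x$-dependent rectilinear stable processes in a ball with radial exterior data. These functions turn out to be given by an explicit formula, which does not involve the coefficients of the process. The proof applies Dynkin's formula to smooth test functions and solves the resulting Abel equation.
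\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,2)$ and an integer $d\ge 2$. Let $Z$ be a process in $\R^d$ whose coordinates are independent standard symmetric $\alpha$-stable processes. Let $A(x)=(a_{ij}(x))$ be a continuous function of $x\in\R^d$ with values in $d\times d$ matrices, such that
\begin{equation}\label{assumptions}
|a_{ij}(x)|\le\eta_1,\qquad \det A(x)\ge\eta_2
\end{equation}
for all $x,i,j$ and some $\eta_1,\eta_2>0$. Bass and Chen \cite{BC2006} proved weak existence and uniqueness for the equation
\begin{equation}\label{SDE}
dX_t=A(X_{t-})\,dZ_t,\qquad X_0=x.
\end{equation}
Its c\`adl\`ag solution $X$ is the {\it $x$-dependent rectilinear $\alpha$-stable process}. We write $\Pp^x$ for its law and $\Ee^x$ for the corresponding expectation.

Let $D=B(z,r)$ be an open ball and $\tau_D=\inf\{t\ge0:\,X_t\notin D\}$. A bounded Borel function $g:D^c\to\R$ is the exterior data of the {\it harmonic function}
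\begin{equation}\label{Dirichlet}
u(x)=\Ee^x g(X_{\tau_D}),\qquad x\in D.
\end{equation}
We say that $g$ is {\it radial with profile $\tilde g$} if $g(\xi)=\tilde g(|\xi-z|)$ for all $\xi\in D^c$.

The purpose of this note is to give a simple proof of the main theorem of Kulczycki and Ryznar \cite[Theorem 1.1]{KR2026}. We obtain it in the following stronger form.

\begin{theorem}\label{main_thm}
Let $z\in\R^d$, $r>0$, $D=B(z,r)$ and $x\in D$. Put $f_D^x(r)=0$ and
\begin{equation}\label{density}
f_D^x(y)=\frac{2\sin(\pi\alpha/2)}{\pi}\,
\frac{(r^2-|x-z|^2)^{\alpha/2}}{(y^2-r^2)^{\alpha/2}}\,
\frac{y}{y^2-|x-z|^2},\qquad y>r.
\end{equation}
If $g:D^c\to\R$ is bounded, Borel and radial with profile $\tilde g$, then the function \eqref{Dirichlet} satisfies
\begin{equation}\label{representation}
u(x)=\int_r^\infty f_D^x(y)\,\tilde g(y)\,dy.
\end{equation}
Moreover, with $\delta_D(x)=r-|x-z|$ and
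$$
\varphi_D^x(y)=\frac{\delta_D^{\alpha/2}(x)\,r^{\alpha/2}}{(y-r)^{\alpha/2}\,y^{\alpha/2}\,(y+\delta_D(x)-r)},
$$
for every $y>r$ we have
\begin{equation}\label{estimate}
\frac{\sin(\pi\alpha/2)}{\pi}\,\varphi_D^x(y)\le f_D^x(y)\le
2^{1+\alpha/2}\,\frac{\sin(\pi\alpha/2)}{\pi}\,\varphi_D^x(y).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{KR2026} the density $f_D^x$ is shown to exist and to be comparable to $\varphi_D^x$, with constants depending on $\alpha,d,\eta_1,\eta_2$. By \eqref{density}, it depends neither on $A$ nor on $d$. The constants in \eqref{estimate} are the best possible.
\end{remark}

For the isotropic stable process, \eqref{density} is classical: it is the integral over a sphere of the Poisson kernel of M.~Riesz \cite{Ri1938,BGR1961}. The process $X$ is much less regular. Its harmonic functions are H\"older continuous, but the Harnack inequality fails in general \cite{BC2010}. We are not aware of an earlier statement of \eqref{density} for $X$.

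The proof in \cite{KR2026} treats thin annuli near $\partial D$ by constructing upper and lower barriers, whose verification takes up much of that paper. It also needs a localized Dynkin formula, L\'evy system estimates for distant annuli, and a separate argument showing that $X_{\tau_D}\notin\partial D$ almost surely. None of these steps is needed here.

We start from the fact that $(s-|\xi|^2)_+^{\alpha/2-1}$ is annihilated in $\{|\xi|^2<s\}$ by the one-dimensional fractional Laplacian in every direction. On the line this is well known, see \cite{H1994} and \cite[Theorem 1]{D2012}. The idea of restricting such functions to lines was used by Ryznar \cite{R2025}, with the exponent $\alpha/2$, to compute mean exit times. The fact itself appears in \cite[Section 2]{KR2026}, where it is applied with $s=r^2$ in the study of the barriers. Our observation is that the same functions, taken for {\it all} $s>r^2$, determine the law of $|X_{\tau_D}-z|$. Averaging in $s$ makes them smooth on all of $\R^d$, so the ordinary Dynkin formula applies and gives an Abel equation for this law. Finding exit laws from equations of Abel type is a classical method for stable L\'evy processes, see \cite{Ri1938,BGR1961,PS2016}. The equation we meet is the one satisfied by the first passage position of the $\alpha/2$-stable subordinator, which has the generalized arcsine law, cf.\ \cite[Chapter III]{B1996}.

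Section 2 recalls Dynkin's formula and proves two known elementary facts, so that the argument is self-contained. Section 3 contains the proof of Theorem \ref{main_thm}.

\section{Preliminaries}

Replacing $X$ by $X-z$ and $A$ by $A(\cdot+z)$, we assume from now on that $z=0$. We put
$$
\beta=\alpha/2\in(0,1),\qquad D=B(0,r),\qquad \tau=\tau_D,
$$
and fix $x\in D$. The symbol $t_+^{\beta-1}$ stands for $t^{\beta-1}$ if $t>0$, and for $0$ otherwise.

For $v,\xi\in\R^d$ and $F:\R^d\to\R$ let
$$
\calL_vF(\xi)=\frac{\Aa}{2}\int_{\R}\big[F(\xi+wv)+F(\xi-wv)-2F(\xi)\big]\,\frac{dw}{|w|^{1+\alpha}},
$$
where $\Aa$ is determined by $\Aa\int_\R(1-\cos w)|w|^{-1-\alpha}\,dw=1$. Let $a_i(\xi)\neq0$ be the $i$th column of $A(\xi)$ and set $\calL F(\xi)=\sum_{i=1}^d\calL_{a_i(\xi)}F(\xi)$.

The only property of $X$ we quote is the following consequence of It\^o's formula \cite[Proposition 4.1]{BC2006}: if $F\in C_b^2(\R^d)$, then $F(X_t)-F(X_0)-\int_0^t\calL F(X_\sigma)\,d\sigma$ is a $\Pp^x$-martingale. Optional stopping gives Dynkin's formula
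\begin{equation}\label{Dynkin}
\Ee^xF(X_{t\wedge\tau})=F(x)+\Ee^x\int_0^{t\wedge\tau}\calL F(X_\sigma)\,d\sigma,
\qquad t\ge0,\quad F\in C_b^2(\R^d).
\end{equation}

\begin{lemma}\label{finite}
We have $\tau<\infty$ and $|X_\tau|\ge r$ almost surely.
\end{lemma}

\begin{proof}
For $F(\xi)=\cos(\xi_1/r)$ we have $\calL F(\xi)=-r^{-\alpha}F(\xi)\sum_i|a_{1i}(\xi)|^\alpha$. On $D$ we have $F\ge\cos1>0$, and \eqref{assumptions} gives $\eta_2\le d!\,\eta_1^{d-1}\max_i|a_{1i}(\xi)|$. Hence $\calL F\le-c$ on $D$ for some $c>0$. By \eqref{Dynkin}, $\Ee^x(t\wedge\tau)\le2/c$ for all $t$, so $\tau<\infty$ almost surely. The second claim follows from the right continuity of paths.
\end{proof}

For $s>0$ define
$$
h_s(\xi)=(s-|\xi|^2)_+^{\beta-1},\qquad \xi\in\R^d.
$$

\begin{lemma}\label{lines}
If $|\xi|^2<s$ and $v\ne0$, then $\calL_vh_s(\xi)=0$.
\end{lemma}

\begin{proof}
The integral defining $\calL_vh_s(\xi)$ converges absolutely, because $w\mapsto h_s(\xi+wv)$ is integrable on $\R$ and smooth near $0$. We have
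$$
h_s(\xi+wv)=h_s(\xi)\,(1-2bw-cw^2)_+^{\beta-1},\qquad
b=\frac{\xi\cdot v}{s-|\xi|^2},\quad c=\frac{|v|^2}{s-|\xi|^2}>0.
$$
Since $\int_{|w|>1/M}|w|^{-1-2\beta}\,dw=M^{2\beta}/\beta$, it suffices to show that
$$
I(M):=\int_{|w|>1/M}\frac{(1-2bw-cw^2)_+^{\beta-1}}{|w|^{1+2\beta}}\,dw=\frac{M^{2\beta}}{\beta}+o(1)
\qquad\text{as } M\to\infty.
$$
Put $m=\sqrt{b^2+c}>|b|$. We substitute $w=1/t$, and then $t=b+p$ for $t>0$ and $t=b-p$ for $t<0$. For $M>m+|b|$ this gives
\begin{align*}
I(M)&=\int_{-M}^M\big((t-b)^2-m^2\big)_+^{\beta-1}\,|t|\,dt\\
&=\int_m^{M-b}(p^2-m^2)^{\beta-1}(p+b)\,dp+\int_m^{M+b}(p^2-m^2)^{\beta-1}(p-b)\,dp\\
&=\frac{(M^2-2bM-c)^\beta+(M^2+2bM-c)^\beta}{2\beta}-b\int_{M-b}^{M+b}(p^2-m^2)^{\beta-1}\,dp.
\end{align*}
As $(M^2\pm2bM-c)^\beta=M^{2\beta}\pm2\beta bM^{2\beta-1}+O(M^{2\beta-2})$, the fraction equals $M^{2\beta}/\beta+O(M^{2\beta-2})$. The last integral is $O(M^{2\beta-2})$. Since $\beta<1$, the lemma follows.
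\end{proof}

\section{Proof of the main result}

We first derive the Abel equation for the law of $|X_\tau|$, and then solve it.

\begin{proposition}\label{Abel}
For almost every $s>r^2$ we have $\Ee^xh_s(X_\tau)=h_s(x)$.
\end{proposition}

\begin{proof}
Take $S>r^2$ and $\psi\in C^\infty(\R)$ with compact support in $(r^2,S)$. Put
$$
F(\xi)=\int_{r^2}^S h_s(\xi)\,\psi(s)\,ds=\int_0^S t^{\beta-1}\,\psi(|\xi|^2+t)\,dt,\qquad\xi\in\R^d.
$$
The second expression shows that $F\in C_c^\infty(\R^d)$. We also note that
\begin{equation}\label{bound}
\int_{r^2}^S h_s(\xi)\,ds\le S^\beta/\beta\qquad\text{for all }\xi\in\R^d.
\end{equation}

Fix $\xi\in D$ and $v\ne0$. There is a constant $C$ such that
$$
\int_{r^2}^S\big|h_s(\xi+wv)+h_s(\xi-wv)-2h_s(\xi)\big|\,ds\le C\,(w^2\wedge1),\qquad w\in\R.
$$
For small $|w|$ this follows from Taylor's formula, since the second derivatives of $h_s$ are bounded near $\xi$ uniformly in $s\ge r^2$. For the remaining $w$ it follows from \eqref{bound}. Thus Fubini's theorem applies, and by Lemma \ref{lines}
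$$
\calL_vF(\xi)=\int_{r^2}^S\calL_vh_s(\xi)\,\psi(s)\,ds=0.
$$
Hence $\calL F=0$ on $D$. Letting $t\to\infty$ in \eqref{Dynkin} and using Lemma \ref{finite}, we get $\Ee^xF(X_\tau)=F(x)$. By \eqref{bound}, the function $s\mapsto\Ee^xh_s(X_\tau)$ is integrable on $(r^2,S)$, and Fubini's theorem turns the last equality into
$$
\int_{r^2}^S\big(\Ee^xh_s(X_\tau)-h_s(x)\big)\,\psi(s)\,ds=0.
$$
Since $S$ and $\psi$ are arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Let $y>r$. If $|\xi|\ge r$, Euler's beta integral gives
$$
\int_{r^2}^{y^2}h_s(\xi)\,(y^2-s)^{-\beta}\,ds=\frac{\pi}{\sin\pi\beta}\,1_{\{|\xi|<y\}}.
$$
We put $\xi=X_\tau$ and take expectations. By Tonelli's theorem and Proposition \ref{Abel},
\begin{equation}\label{cdf}
\frac{\pi}{\sin\pi\beta}\,\Pp^x(|X_\tau|<y)
=\int_{r^2}^{y^2}(s-|x|^2)^{\beta-1}(y^2-s)^{-\beta}\,ds
=\int_{q(y)}^1t^{\beta-1}(1-t)^{-\beta}\,dt,
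\end{equation}
where we substituted $s=|x|^2+(y^2-|x|^2)t$ and wrote $q(y)=(r^2-|x|^2)/(y^2-|x|^2)$.

The right-hand side of \eqref{cdf} tends to $0$ as $y\downarrow r$, so $\Pp^x(|X_\tau|=r)=0$. It is continuously differentiable on $(r,\infty)$, with derivative
$$
-q'(y)\,q(y)^{\beta-1}(1-q(y))^{-\beta}=\frac{(r^2-|x|^2)^\beta}{(y^2-r^2)^\beta}\,\frac{2y}{y^2-|x|^2}.
$$
Therefore $|X_\tau|$ has the density \eqref{density}. As $u(x)=\Ee^x\tilde g(|X_\tau|)$, this proves \eqref{representation}.

Finally, put $k=|x|/r\in[0,1)$ and $l=r/y\in(0,1)$. Since $y+\delta_D(x)-r=y-|x|$, we have
$$
\frac{f_D^x(y)}{\varphi_D^x(y)}=\frac{2\sin\pi\beta}{\pi}\cdot\frac{(1+k)^\beta}{(1+l)^\beta(1+kl)}.
$$
The last fraction decreases in $l$, so it lies between $2^{-\beta}(1+k)^{\beta-1}\ge1/2$ and $(1+k)^\beta\le2^\beta$. This is \eqref{estimate}. The two bounds are approached as $(k,l)\to(1,1)$ and $(k,l)\to(1,0)$, respectively.
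\end{proof}

\begin{remark}
The proof uses neither the continuity of $A$, nor uniqueness for \eqref{SDE}, nor the Markov property. Thus the theorem holds for every weak solution of \eqref{SDE} with Borel coefficients satisfying \eqref{assumptions}. It also holds for every nonzero symmetric $\alpha$-stable L\'evy process in $\R^d$. Indeed, such a process leaves $D$ almost surely, and its generator is an integral of the operators $\calL_v$ against a finite measure on the unit sphere, so Section 3 applies unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC2006} R. F. Bass, Z.-Q. Chen, \emph{Systems of equations driven by stable processes}, Probab. Theory Related Fields 134 (2006), 175--214.

\bibitem{BC2010} R. F. Bass, Z.-Q. Chen, \emph{Regularity of harmonic functions for a class of singular stable-like processes}, Math. Z. 266 (2010), 489--503.

\bibitem{B1996} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, Cambridge, 1996.

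\bibitem{BGR1961} R. M. Blumenthal, R. K. Getoor, D. B. Ray, \emph{On the distribution of first hits for the symmetric stable processes}, Trans. Amer. Math. Soc. 99 (1961), 540--554.

\bibitem{D2012} B. Dyda, \emph{Fractional calculus for power functions and eigenvalues of the fractional Laplacian}, Fract. Calc. Appl. Anal. 15 (2012), 536--555.

\bibitem{H1994} F. Hmissi, \emph{Fonctions harmoniques pour les potentiels de Riesz sur la boule unit\'e}, Exposition. Math. 12 (1994), 281--288.

\bibitem{KR2026} T. Kulczycki, M. Ryznar, \emph{Harmonic functions on balls for $x$-dependent rectilinear stable processes}, arXiv:2603.04164 (2026).

\bibitem{PS2016} C. Profeta, T. Simon, \emph{On the harmonic measure of stable processes}, arXiv:1501.03926 (2015).

\bibitem{Ri1938} M. Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) 9 (1938), 1--42.

\bibitem{R2025} M. Ryznar, \emph{On the mean exit time from a ball for a symmetric stable process}, arXiv:2503.12272 (2025).

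\end{thebibliography}

\end{document}
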